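\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\usepackage[breaklinks]{hyperref}
\begin{document}

\title{Restrictions of generalized Verma modules\\
and the Casimir element of the subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a symmetric pair $(\fg,\fg')$, T.~Kobayashi proved that every simple
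module in the parabolic category $\cO^{\fp}$ has a simple
$\fg'$-submodule exactly when $G'P$ is closed in $G$.
We give a short elementary proof, valid for every reductive algebraic
subgroup $G'$. It rests on a dichotomy for the Casimir element of $\fg'$.
If its symbol is non-zero modulo $\fp$, then it raises degrees in every
generalized Verma module, which rules out simple submodules.
If the symbol is zero, then the $G'$-orbit of $\fp$ is an orbit of a
compact group. The same count of degrees gives the associated variety and
the Gelfand--Kirillov dimension of the submodules.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Program}
\label{sec:1}

Let $\fg$ be a complex semisimple Lie algebra and $\fp$ a parabolic
subalgebra. The restriction of a module in the category $\cO^{\fp}$ to a
reductive subalgebra $\fg'$ depends strongly on the position of $\fg'$
relative to $\fp$. Tensor products for
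$\mathfrak{sl}_2=\langle e,h,f\rangle$ already show this.

\begin{observation}
On the tensor product of two highest weight Verma modules, only $f$ raises
the Poincar\'e--Birkhoff--Witt degree. The Casimir element
$\frac12h^2+ef+fe$ therefore raises it by less than two.
On the tensor product of a highest and a lowest weight Verma module, both
$e$ and $f$ raise the degree, and the Casimir element raises the degree of
every non-zero vector by exactly two. The first module has simple
submodules, and the second has none.
\end{observation}

We consider the first two problems of Kobayashi's paper \cite{Ko12}.
\begin{description}
\item[Problem A.]
Decide whether the modules in $\cO^{\fp}$ have simple $\fg'$-submodules.
\item[Problem B.]
Measure these submodules.
\end{description}

The main theorem of that paper \cite[Theorem 4.1]{Ko12} answers Problem A
when $\fg'=\fg^\tau$ is the fixed point algebra of an involution: all the
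simple modules in $\cO^{\fp}$ have simple $\fg^\tau$-submodules if and only
if $G^\tau P$ is closed in $G=\operatorname{Int}(\fg)$.
The hard part is the necessity of closedness, which is proved there in two
stages. First, the theory of associated varieties of restrictions
\cite{Ko98}, applied to a simple generalized Verma module, shows that the
nilradical of $\fp$ projects to nilpotent elements of $\fg^\tau$.
Second, this nilpotency is converted into closedness by means of Cartan
subalgebras stable under two involutions, the Matsuki duality \cite{M79},
and a computation with root vectors.

In Theorem \ref{thm:main} we prove the full statement for an arbitrary
reductive algebraic subgroup $G'$ in place of $G^\tau$. The proof follows a
single quadratic polynomial $\sigma\in S^2(\fg/\fp)$, the symbol of the
Casimir element of $\fg'$:
\begin{enumerate}
\item[1)] if $\sigma\ne0$, then no generalized Verma module has a simple
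$\fg'$-submodule, because a polynomial ring has no zero divisors
(Lemma \ref{lem:nonzero});
\item[2)] if $\sigma=0$, then $G'P$ is closed, because a non-trivial sum
of real squares is positive (Lemma \ref{lem:zero}).
\end{enumerate}
It uses no associated varieties, no simplicity criterion for generalized
Verma modules, and no structure theory of symmetric pairs or their orbits.
For Problem B, the computation behind 1) recovers and extends
\cite[Theorem 4.12]{Ko12}; see Theorem \ref{thm:AV}.
The multiplicity theorems of \cite{Ko12} are not treated here.

Several ideas come from earlier work. The sufficiency of closedness is due
to Kobayashi for all reductive $G'$ (\cite[Proposition 3.5]{Ko12}, see also
\cite[Proposition 3.2]{KOSS}), and Section \ref{sec:3} is a variant of his
argument. Lemma \ref{lem:nonzero} is an elementary, degree two instance of
his principle that discrete decomposability forces the projected associated
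variety to be nilpotent \cite[Corollary 3.4]{Ko98}. Kitagawa studied the
action of the center of $U(\fg')$ on restrictions in general \cite{Ki24},
and recently proved the converse of that principle for Harish-Chandra
modules of linear groups, without assuming the subgroup symmetric
\cite{Ki26}. Lemma \ref{lem:zero} is akin to the classical
characterizations of parabolic subalgebras by their orthogonal complements
\cite[Chapter VIII, \S10]{Bou}, and it ends with the usual argument for the
transitivity of a compact form on a flag variety. None of these results is
used below. Our contribution is the observation that $\sigma$ alone decides
both sides of the criterion. We know of no earlier proof of the necessity
other than the one in \cite{Ko12}.

\medskip
\noindent
{\bf Notation:}\enspace
$S(V)$ is the symmetric algebra of $V$, viewed also as the ring of
polynomials on $V^*$, and $\{U_m(\fg)\}$ is the standard filtration of the
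enveloping algebra.

\section{Verma modules and reductive subgroups}
\label{sec:2}

This section fixes the setting and recalls the textbook facts that we need.

\subsection{Generalized Verma modules}
\label{subsec:verma}

Let $\fp$ be a parabolic subalgebra of a complex reductive Lie algebra
$\fg$, and $\fj\subset\fp$ a Cartan subalgebra of $\fg$. The category
$\cO^{\fp}$ consists of the finitely generated $\fg$-modules that are
$\fj$-semisimple and locally $\fp$-finite. It does not depend on $\fj$.
Indeed, two choices of $\fj$ are conjugate by a product of automorphisms
$\exp(\operatorname{ad}N)$ with $N$ a root vector in $\fp$. Such an $N$
acts locally nilpotently on the modules in question, so $\exp N$ carries
one weight decomposition to the other.

For a finite dimensional simple $\fp$-module $F$, the generalized Verma
module is
\[
   M=U(\fg)\otimes_{U(\fp)}F .
\]

\begin{fact}[{\cite[\S\S1.11, 9.3, 9.4]{Hu}}]
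\label{fact:O}
The category $\cO^{\fp}$ contains the generalized Verma modules and is
stable under taking subquotients. Its objects have finite length.
\end{fact}

We filter $M$ by $M_m:=U_m(\fg)(1\otimes F)$. For $v\ne0$, let $\deg v$ be
the least $m$ with $v\in M_m$. The Poincar\'e--Birkhoff--Witt theorem gives
an isomorphism of graded $S(\fg)$-modules
\[
   \gr M\simeq S(\fg/\fp)\otimes F .
\]
Thus $\gr M$ is free over the integral domain $S(\fg/\fp)$. Consequently,
if the symbol of $D\in U_d(\fg)$ has non-zero image in $S^d(\fg/\fp)$, then
\begin{equation}
\label{eqn:deg}
   Dv\ne0\quad\text{and}\quad \deg(Dv)=\deg v+d
   \qquad\text{for all } v\in M\setminus\{0\}.
\end{equation}

\subsection{Symbol of the Casimir element}
\label{subsec:casimir}

From now on $\fg$ is semisimple, $G=\operatorname{Int}(\fg)$, and $P$ is
the parabolic subgroup with Lie algebra $\fp$. Let $G'\subset G$ be a
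reductive algebraic subgroup, possibly disconnected, with Lie algebra
$\fg'$. We put
\[
   P':=G'\cap P,\qquad \fp':=\fg'\cap\fp=\operatorname{Lie}(P').
\]
The set $G'P$ is constructible, so its closedness means the same in the
Zariski and in the classical topology.

\begin{fact}[{\cite[Chapter 5, \S2]{OV}}]
\label{fact:K}
The group $G'$ has a compact subgroup $K$ which meets every connected
component and whose Lie algebra $\fk$ is a real form of\/ $\fg'$.
\end{fact}

Fix a $K$-invariant inner product on $\fk$ and an orthonormal basis
$Z_1,\dots,Z_n$. Writing $[Z]$ for the class of $Z$ in $\fg/\fp$, we set
\begin{equation}
\label{eqn:sigma}
   \Omega:=\sum_{i=1}^n Z_i^2\in U_2(\fg'),
   \qquad
   \sigma:=\sum_{i=1}^n [Z_i]^2\in S^2(\fg/\fp).
\end{equation}
The Casimir element $\Omega$ is $K$-invariant, hence central in $U(\fg')$.

\section{Discrete decomposability for closed orbits}
\label{sec:3}

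In this section we prove the easy half of the criterion.

\begin{definition}[{\cite[Definition 3.1]{Ko12}}]
A $\fg'$-module is \textit{discretely decomposable} if it is the union of
an increasing sequence of submodules of finite length.
\end{definition}

\begin{proposition}
\label{prop:closed}
Suppose $G'P$ is closed in $G$. Then $\fp'$ is a parabolic subalgebra of\/
$\fg'$. For every $X\in\cO^{\fp}$, the restriction $X|_{\fg'}$ is
discretely decomposable, and its simple subquotients lie in $\cO^{\fp'}$.
\end{proposition}

\begin{proof}
The orbit $G'/P'$ is closed in $G/P$, hence projective. By Borel's fixed
point theorem, $P'$ contains a Borel subgroup of $G'$. So $\fp'$ is
parabolic, and $P'$ contains a maximal torus of $G'$. Enlarging this torus
to a maximal torus of $P$, we obtain Cartan subalgebras $\fj'\subset\fp'$
of $\fg'$ and $\fj\subset\fp$ of $\fg$ with $\fj'\subset\fj$.

It follows that $X$ is $\fj'$-semisimple and locally $\fp'$-finite. Hence
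every finitely generated $\fg'$-submodule of $X$ lies in $\cO^{\fp'}$, and
has finite length by Fact \ref{fact:O}. As $X$ has at most countable
dimension, it is the union of an increasing sequence of such submodules.
Finally, a simple subquotient of $X|_{\fg'}$ is a quotient of a cyclic
submodule, so it lies in $\cO^{\fp'}$.
\end{proof}

\section{Branching problems for reductive pairs}
\label{sec:4}

We now answer Problems A and B in the setting of Subsection
\ref{subsec:casimir}.

\subsection{The closed orbit criterion}

\begin{theorem}
\label{thm:main}
Let\/ $\fg$ be a complex semisimple Lie algebra, $\fp$ a parabolic
subalgebra, and $G'$ a reductive algebraic subgroup of
$G=\operatorname{Int}(\fg)$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}]
Every simple $X\in\cO^{\fp}$ has a simple $\fg'$-submodule.
\item[{\rm(ii)}]
Every simple $X\in\cO^{\fp}$ is discretely decomposable as a $\fg'$-module.
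\item[{\rm(iii)}]
$G'P$ is closed in $G$.
\item[{\rm(iv)}]
The element $\sigma$ of \eqref{eqn:sigma} is zero.
\end{enumerate}
When they hold, $\fp'$ is a parabolic subalgebra of\/ $\fg'$, and for every
$X\in\cO^{\fp}$ the simple subquotients of $X|_{\fg'}$ lie in
$\cO^{\fp'}$.
\end{theorem}

The fixed point group $G^\tau$ of an involution $\tau$ is reductive, and
the case $G'=G^\tau$ gives all of \cite[Theorem 4.1]{Ko12}.

\medskip
\noindent
{\bf Strategy of proof:}\enspace
In view of Proposition \ref{prop:closed}, the task is to get from (i) to
(iii). We pass through (iv), with one lemma for each step.

\subsection{Dichotomy for the symbol}

\begin{lemma}
\label{lem:nonzero}
If $\sigma\ne0$, then no generalized Verma module
$M=U(\fg)\otimes_{U(\fp)}F$ has a simple $\fg'$-submodule.
\end{lemma}

\begin{proof}
Let $Y\subset M$ be a non-zero $\fg'$-submodule, and $m$ the least degree
of a non-zero vector of $Y$. Since $\Omega$ is central in $U(\fg')$, the
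space $\Omega Y$ is a submodule of $Y$. By \eqref{eqn:deg} it is non-zero,
and its non-zero vectors have degree at least $m+2$. Hence
$0\ne\Omega Y\ne Y$, and $Y$ is not simple.
\end{proof}

\begin{lemma}
\label{lem:zero}
If $\sigma=0$, then $G'P=KP$. In particular, $G'P$ is closed in $G$.
\end{lemma}

\begin{proof}
We claim that $\fg'=\fk+\fp'$ as real vector spaces. Take a real linear
form on $\fg'$ that vanishes on $\fk+\fp'$, and write it as
$\operatorname{Im}\xi$ with $\xi:\fg'\to\mathbb{C}$ complex linear. Then
$\xi$ is real on $\fk$. It is also real on the complex subspace $\fp'$,
hence zero there. Since $\fg'/\fp'$ embeds in $\fg/\fp$, we may extend
$\xi$ to a linear form on $\fg/\fp$. Evaluating $\sigma$ at $\xi$ gives
\[
   0=\sigma(\xi)=\sum_{i=1}^n\xi(Z_i)^2 .
\]
The numbers $\xi(Z_i)$ are real, so they all vanish. As the $Z_i$ span
$\fg'$ over $\mathbb{C}$, we get $\xi=0$ on $\fg'$, which proves the claim.

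By the claim, the $K$-orbit through the origin of $G'/P'$ is open. It is
also compact, and it meets every connected component of $G'/P'$ by Fact
\ref{fact:K}. Therefore it is all of $G'/P'$. Thus $G'P=KP$, which is
closed because $K$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Proposition \ref{prop:closed} gives (iii) $\Rightarrow$ (ii) and the last
assertion.

(ii) $\Rightarrow$ (i). A non-zero discretely decomposable module has a
non-zero submodule of finite length, hence a simple submodule.

(i) $\Rightarrow$ (iv). By Fact \ref{fact:O}, the module
$M=U(\fg)\otimes_{U(\fp)}\mathbb{C}$ has a simple $\fg$-submodule
$X\in\cO^{\fp}$. By (i), $X$ has a simple $\fg'$-submodule, and so does
$M$. Lemma \ref{lem:nonzero} forces $\sigma=0$.

(iv) $\Rightarrow$ (iii). This is Lemma \ref{lem:zero}.
\end{proof}

The two remaining subsections draw consequences of the method.

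\subsection{Closed orbits in terms of the nilradical}
\label{subsec:nil}

Let $\kappa$ be the Killing form of $\fg$, and $\fu$ the nilradical of
$\fp$. Then $\fu$ is the orthogonal complement of $\fp$, so that
$\fu\simeq(\fg/\fp)^*$. The form $\kappa$ is negative definite on $\fk$,
hence non-degenerate on $\fg'$. Let $\pr:\fg\to\fg'$ be the orthogonal
projection. A vector of $\fg'$ is orthogonal to $\pr(\fu)$ exactly when it
is orthogonal to $\fu$, that is, when it lies in $\fp'$. Therefore
\begin{equation}
\label{eqn:pru}
   \pr(\fu)=\{Z\in\fg':\kappa(Z,\fp')=0\}\simeq(\fg'/\fp')^* .
\end{equation}

\begin{cor}
\label{cor:nil}
{\rm 1)}\enspace
$G'P$ is closed if and only if every element of\/ $\pr(\fu)$ is nilpotent.
\par\noindent
{\rm 2)}\enspace
For an involution $\tau$ of\/ $\fg$, the set $G^\tau P$ is closed if and
only if $\tau\fu\subset\fp$.
\end{cor}

For symmetric pairs, 1) is contained in \cite[Proposition 4.7]{Ko12}, and
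the `only if' part of 2) appears in the proof of
\cite[Proposition 4.8]{Ko12}.

\begin{proof}
Take $-\kappa$ as the inner product on $\fk$. For $N\in\fu$ we have
$\pr N=-\sum_i\kappa(N,Z_i)Z_i$, and hence
\begin{equation}
\label{eqn:kappa}
   \sigma(N)=\sum_{i=1}^n\kappa(N,Z_i)^2=-\kappa(\pr N,\pr N).
\end{equation}

1)\enspace
If $\pr(\fu)$ consists of nilpotent elements, then $\sigma=0$ by
\eqref{eqn:kappa}, so $G'P$ is closed. Conversely, if $G'P$ is closed, then
$\fp'$ is parabolic, and by \eqref{eqn:pru} the space $\pr(\fu)$ is the Lie
algebra of the unipotent radical of $P'$.

2)\enspace
Here $\pr N=\frac12(N+\tau N)$. Since $\kappa(N,N)=0$, we get
$\sigma(N)=-\frac12\kappa(N,\tau N)$. The bilinear form
$\kappa(\cdot,\tau\,\cdot)$ is symmetric, so $\sigma=0$ if and only if
$\kappa(\fu,\tau\fu)=0$, that is, $\tau\fu\subset\fp$. Now apply Theorem
\ref{thm:main}.
\end{proof}

\subsection{Associated varieties of submodules}

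Let $Y$ be a $\fg'$-module generated by a finite dimensional subspace
$Y_0$. Filter it by $Y_m:=U_m(\fg')Y_0$, with $Y_{-1}:=0$. The
\textit{associated variety} $\mathcal{V}_{\fg'}(Y)\subset(\fg')^*$ is the
zero set of the annihilator of $\gr Y$ in $S(\fg')$. It does not depend on
$Y_0$, and its dimension is the Gelfand--Kirillov dimension
$\operatorname{DIM}(Y)$. We identify $(\fg')^*$ with $\fg'$ by $\kappa$.

\begin{theorem}
\label{thm:AV}
Let $Y$ be a non-zero finitely generated $\fg'$-submodule of a generalized
Verma module $M=U(\fg)\otimes_{U(\fp)}F$. Then
\[
   \mathcal{V}_{\fg'}(Y)=\pr(\fu)
   \quad\text{and}\quad
   \operatorname{DIM}(Y)=\dim\fg'/\fp' .
\]
\end{theorem}

This is \cite[Theorem 4.12]{Ko12} when the pair is symmetric, $G'P$ is
closed, and $M$ and $Y$ are simple.

\begin{proof}
Since $M$ is locally $\fp$-finite, we may choose $Y_0$ to be $\fp'$-stable.
Then every $Y_m$ is $\fp'$-stable, so $\fp'$ annihilates $\gr Y$.

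Conversely, let $f\in S^d(\fg')$ lie outside the ideal $\fp'S(\fg')$, and
let $D\in U_d(\fg')$ have symbol $f$. The image of $f$ in
$S(\fg'/\fp')\subset S(\fg/\fp)$ is non-zero. Choose a non-zero $y\in Y_0$
whose degree $r$ in $M$ is maximal. Then $Y_{d-1}\subset M_{r+d-1}$,
whereas $Dy$ is non-zero of degree $r+d$ by \eqref{eqn:deg}. So
$Dy\notin Y_{d-1}$, and $f$ does not annihilate $\gr Y$.

The annihilator of $\gr Y$ is a homogeneous ideal, so it equals
$\fp'S(\fg')$. Its zero set is $(\fg'/\fp')^*$, which is $\pr(\fu)$ by
\eqref{eqn:pru}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bou}
N. Bourbaki,
\textit{Lie Groups and Lie Algebras, Chapters 7--9},
Springer, 2005.

\bibitem{Hu}
J. E. Humphreys,
\textit{Representations of Semisimple Lie Algebras in the BGG Category
$\mathcal{O}$},
Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

\bibitem{Ki24}
M. Kitagawa,
Cartan subalgebras for restrictions of $\mathfrak{g}$-modules,
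arXiv:2405.10382.

\bibitem{Ki26}
M. Kitagawa,
Criteria for discrete decomposability and admissibility in the branching
problem, arXiv:2609.06458.

\bibitem{Ko98}
T. Kobayashi,
Discrete decomposability of the restriction of $A_{\mathfrak{q}}(\lambda)$
with respect to reductive subgroups III. Restriction of Harish-Chandra
modules and associated varieties,
Invent. Math. \textbf{131} (1998), 229--256.

\bibitem{Ko12}
T. Kobayashi,
Restrictions of generalized Verma modules to symmetric pairs,
Transform. Groups \textbf{17} (2012), 523--546; arXiv:1008.4544.
Statement numbers refer to the arXiv version.

\bibitem{KOSS}
T. Kobayashi, B. {\O}rsted, P. Somberg and V. Sou\v{c}ek,
Branching laws for Verma modules and applications in parabolic geometry.~I,
Adv. Math. \textbf{285} (2015), 1796--1852; arXiv:1305.6040.

\bibitem{M79}
T. Matsuki,
The orbits of affine symmetric spaces under the action of minimal parabolic
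subgroups,
J. Math. Soc. Japan \textbf{31} (1979), 331--357.

\bibitem{OV}
A. L. Onishchik and E. B. Vinberg,
\textit{Lie Groups and Algebraic Groups},
Springer, 1990.

\end{thebibliography}

\end{document}
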